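\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\cA}{\mathcal{A}}

\title{\bf Ranking New Models with Untrusted Judges:\\ Valid Inference at the Optimal Human Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large language model (LLM) judges can score a new model on the day of its release. Intervals for its human-reference score then rest on the assumption that the judges treat it as they treated earlier models. We remove this assumption. An arbitrary stream of $T$ models arrives, each must receive an interval before any human has compared it, and $B$ human comparisons in total are available for later audits. We propose MAST (Multilevel Audits with Surplus Tracking). With high probability, at every time and within each of $G$ overlapping groups of models, at most a fraction $\alpha$ of its intervals miss. For $B\le T$, its mean interval score exceeds that of the best of $N$ judge-based rules by $\sqrt{(G+\log N)/B}$ up to logarithmic factors, however long the stream is. We prove that this rate is minimax optimal. Thus roughly the budget needed to measure one model is enough to calibrate all of them. When the judges are accurate, the intervals keep the length $B^{-1/2}$ available under a correct judge model, apart from logarithms and a term of order $1/T$. The audit design is essential: with audits of equal size, the rate cannot be better than $(B\log B)^{-1/4}$. For exchangeable models, the method gives a finite-sample interval for a single new model from historical human comparisons alone.
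\end{abstract}

\section{Introduction}

Leaderboards such as Chatbot Arena rank language models by human pairwise preferences \citep{chiang2024}. Human votes accumulate slowly, while an LLM judge can compare a new model with its predecessors within hours. An operator would like to publish the judge's verdict at once, with error bars that refer to human preferences, and to spend few human votes on keeping those error bars honest. How many votes are needed, and where should they go?

One answer is to correct the judge separately for each model. Prediction-powered inference does so without assumptions on the judge \citep{angelopoulos2023ppi,chatzi2024}, and recent versions allow adaptively collected human labels \citep{sargent2026,gao2026}. Every model then needs its own human sample, and for frontier models the saving from the judge can be at most a factor of two \citep{dorner2025}. A second answer is to model the judge. \citet{zhou2026} propose ANCHOR, which learns judge sensitivities and feature-dependent biases from historical comparisons and transfers them to the new model. Under a Bradley--Terry--Luce (BTL) model with transferable biases, feature overlap and smoothness, it is efficient, and its error is of order $n_H^{-1/2}$ with $n_H$ historical human comparisons. Transferability cannot be checked from the new model's judge comparisons; see \citet{xu2026} and \citet{fiedler2026} for related obstacles. On Chatbot Arena, ANCHOR's nominal 95\% intervals contain the estimated human reference for 14 of 20 held-out models. \citet{zhou2026} list misspecification and repeated updates among the remaining problems.

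Conformal methods suggest a third answer, which is to calibrate the judge's errors across models. \citet{kaul2024} and \citet{tan2026} calibrate on exchangeable historical studies or tasks with noisy measurements, and robust empirical Bayes intervals have a similar aim \citep{armstrong2022}. New models are not exchangeable with old ones, however. They improve over time and are often trained against the judge. Online conformal prediction handles arbitrary sequences \citep{gibbs2021,angelopoulos2023pid}, also within groups \citep{bastani2022,ramalingam2025}, but it must see whether its intervals covered, at least intermittently \citep{wang2025}. A human-reference score is never seen. It is the mean of votes that must be paid for.

This causes two difficulties. First, the evaluator must check many models, because a few bad ones decide coverage, and must check them accurately, because a vote says little about a small error. Splitting $B$ votes into $\sqrt B$ audits of size $\sqrt B$ gives accuracy $B^{-1/4}$ in both respects. Second, coverage is a discontinuous function of the unknown score, so it cannot be estimated uniformly well at any audit size. Related barriers appear in distribution-free inference for binary regression \citep{barber2020,lee2021} and in estimating a distribution of binomial parameters \citep{vinayak2019,wang2022}.

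We show that both difficulties cost only logarithmic factors. MAST draws each audit size from a heavy-tailed law, and it pads a judge-based interval by an amount inversely proportional to a conservative estimate of its past coverage surplus. For every stream, it keeps the fraction of misses at or below $\alpha$ at all times and in all prespecified groups, with no additive slack (Theorem~\ref{thm:coverage}). Its loss relative to the best judge-based rule is of order $B^{-1/2}$ up to logarithms and does not grow with the number of models (Theorem~\ref{thm:regret}). Applied to an accurate estimator, it adds little length (Theorem~\ref{thm:length}). Matching lower bounds hold for all adaptive audit policies, and they show that optimal audits must be both numerous and occasionally very large (Theorem~\ref{thm:lower}). To our knowledge, these are the first minimax rates for valid intervals on an arbitrary stream whose targets are seen only through costly noisy votes.

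Several ingredients are borrowed. The audit estimator is the randomized multilevel estimator of \citet{rhee2015}; see \citet{giles2008,giles2019}. Proposals are combined by label-efficient exponential weights \citep{cesabianchi2005}, and heavy tails are handled by truncation in the spirit of \citet{catoni2012}. Spending only an earned surplus recalls conservative bandits \citep{wu2016} and conformal inference by betting \citep{podkopaev2024}, and our reserve is a drawdown constraint \citep{grossman1993}. The main new step is to certify coverage through a change in the interval score, with a padding rule under which both the certificate's noise and its total cost stay controlled.

Section~\ref{sec:model} formulates the problem, Section~\ref{sec:method} describes MAST, and Section~\ref{sec:theory} states the results. Section~\ref{sec:discussion} discusses limitations. Proofs are in Supplementary Sections~\ref{app:aux}--\ref{app:lower}.

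\section{Problem formulation}\label{sec:model}

\subsection{Observed comparison data}

Models arrive in rounds $t=1,\ldots,T$. Each round has three steps.
\begin{enumerate}
\item Model $t$ arrives with an unknown score $\theta_t\in[0,1]$. The evaluator receives $N$ \emph{proposals} $C_{t,1},\ldots,C_{t,N}$ and group indicators $w_{t,1},\ldots,w_{t,G}\in\{0,1\}$, where $w_{t,1}=1$.
\item The evaluator publishes an interval $I_t$.
\item The evaluator may \emph{audit} the model by requesting $n_t\ge0$ human comparisons $Y_{t,1},\ldots,Y_{t,n_t}$. Given everything so far, these are i.i.d., take values in $[0,1]$, and have mean $\theta_t$.
\end{enumerate}
Proposals and published intervals are nonempty closed subintervals of $[0,1]$. A \emph{policy} specifies steps 2 and 3 subject to $\sum_t n_t\le B$. It may be randomized and may choose $n_t$ while looking at the votes. A \emph{stream} is any randomized rule that generates step 1, and the law of the votes, from the entire past. It may know the policy, but not the policy's future random numbers.

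The proposals carry all judge information. A proposal can be a raw judge win rate, an ANCHOR interval, or any recalibration fitted to earlier audits. Groups can overlap. Examples are a developer's models, a period of time, or the models that a judge declares to be new leaders.

\subsection{Inferential target and criteria}

The score $\theta_t$ is the probability that a human prefers model $t$ to a reference opponent on a random prompt, with ties counted as one half. If a BTL model holds and the opponent is fixed, the logit of $\theta_t$ is the BTL score of \citet{zhou2026} up to a common shift. We assume neither this model nor any relation between $\theta_t$ and the proposals. Fix $\alpha,\beta\in(0,1)$.

\begin{definition}
A policy is \emph{valid} if, for every stream, with probability at least $1-\beta$,
\begin{equation}\label{eq:valid}
\sum_{u\le t}w_{u,g}\one\{\theta_u\notin I_u\}\le\alpha\sum_{u\le t}w_{u,g}
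\qquad\text{for all }t\le T\text{ and }g\le G.
\end{equation}
\end{definition}

Always publishing $[0,1]$ is valid, so we also need a measure of quality. We use
\[
\ell(I,\theta)=\frac\alpha2|I|+\dist(\theta,I)\in[0,1],
\]
which is $\alpha/2$ times the interval score \citep{gneiting2007}. For a random $\theta$, its expectation is minimized by the interval between the $\alpha/2$ and $1-\alpha/2$ quantiles. The \emph{regret} of a policy on a stream is
\[
\Reg=\max_{i\le N}\frac1T\sum_{t=1}^T\E\{\ell(I_t,\theta_t)-\ell(C_{t,i},\theta_t)\}.
\]
The proposals need not be valid themselves.

\subsection{Identification}

Requirement \eqref{eq:valid} concerns fractions of models. Without assumptions on the judges, it cannot be replaced by a guarantee for each model.

\begin{proposition}\label{prop:ident}
Fix $t$. If $\Prob(\theta_t\in I_t)\ge1-\alpha$ for every stream, then $\E|I_t|\ge1-\alpha$ for every stream.
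\end{proposition}

Indeed, replacing $\theta_t$ by a constant $x$ leaves the law of $I_t$ unchanged. Hence $\Prob(x\in I_t)\ge1-\alpha$ for every $x\in[0,1]$, and we integrate over $x$. A guarantee for a single model becomes possible under exchangeability (Corollary~\ref{cor:single}).

\section{Estimation and inference}\label{sec:method}

Throughout, $B\ge32$. Write $[x]_c=\max\{-c,\min(x,c)\}$ and
\[
L=\lceil\log_2B\rceil,\qquad \varepsilon=L\sqrt{8/B},\qquad
\kappa=2\log(2GL/\beta),\qquad \Gamma=\kappa GL.
\]
Note that $L\ge5$ and $\kappa\ge4$.

\subsection{Multilevel audits}

Set
\[
J=\Big\lfloor\log_2\frac B{4L}\Big\rfloor,\qquad \nu=\frac B{4TL},\qquad p_j=\min(1,\nu2^{-j}),\quad j=0,\ldots,J.
\]
After publishing $I_t$, draw $U_t$ uniformly from $(0,1)$. Request $n_t=2^j$ comparisons, where $j\le J$ is the largest index with $U_t\le p_j$, and none if there is no such index. If a request would exceed the remaining budget, stop auditing and publish $[0,1]$ in all later rounds.

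Let $\bar Y_{t,j}$ be the mean of the first $2^j$ votes, and put $\bar Y_{t,-1}=1/2$. For a function $\varphi$ on $[0,1]$, we estimate $\varphi(\theta_t)$ by
\begin{equation}\label{eq:audit}
\cA_t[\varphi]=\varphi(1/2)+\sum_{j=0}^J\frac{\one\{U_t\le p_j\}}{p_j}
\{\varphi(\bar Y_{t,j})-\varphi(\bar Y_{t,j-1})\}.
\end{equation}
Many small audits measure the coarse terms, and a few large audits measure the fine ones. For 1-Lipschitz $\varphi$, the bias is at most $\varepsilon$ and the mean squared error is at most $T\varepsilon^2$. An average over the stream is therefore accurate to order $\varepsilon$.

\subsection{Initial interval and coverage correction}

The first step combines the proposals into an interval $\bar C_t$. If $N=1$, take $\bar C_t=C_{t,1}$. Otherwise, put $c'=\{2T(1+T\varepsilon^2)/\log N\}^{1/2}$ and
\[
y_{t,i}=\big[\cA_t[\ell(C_{t,i},\cdot)]\big]_{c'},\qquad
\rho_{t,i}\propto\exp\Big(-\sum_{u<t}y_{u,i}/c'\Big),\qquad\sum_i\rho_{t,i}=1.
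\]
The endpoints of $\bar C_t$ are the $\rho_t$-weighted averages of the proposals' endpoints.

The second step pads $\bar C_t$. Choose a tuning constant
\[
c\ge c_0:=\max\Big\{\frac{T\varepsilon}{\sqrt\Gamma},\ \frac TB,\ 3\sqrt{1+T\varepsilon^2}\Big\},
\qquad\text{and set }\lambda=\kappa c.
\]
Group $g$ has an account $A_{g,t}$, with peak $M_{g,t}$ and spendable part $W_{g,t}$:
\[
A_{g,0}=\lambda/2,\qquad M_{g,t}=\max_{0\le u\le t}A_{g,u},\qquad W_{g,t}=A_{g,t}-M_{g,t}/2.
\]
We show below that $W_{g,t}>0$ always. In round $t$, publish
\begin{equation}\label{eq:publish}
I_t=\{x\in[0,1]:\dist(x,\bar C_t)\le s_t\},\qquad
s_t=\min(\sigma_t,1),\qquad \sigma_t=\sum_{g=1}^G\frac{\lambda w_{t,g}}{W_{g,t-1}}.
\end{equation}
To update the accounts, define the 1-Lipschitz function
\[
\varphi_t(x)=\alpha s_t-\min\{\dist(x,\bar C_t),s_t\},
\]
put $v_t=2(s_t^2+T\varepsilon^2)$, and set
\begin{equation}\label{eq:update}
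z_t=\big[\cA_t[\varphi_t]\big]_c-\varepsilon-\frac{2v_t}c,\qquad
A_{g,t}=A_{g,t-1}+w_{t,g}\frac{z_t}{\sigma_t}.
\end{equation}

The quantity $z_t$ is a conservative estimate of $d_t:=\varphi_t(\theta_t)$, which has two meanings:
\begin{equation}\label{eq:key}
\ell(I_t,\theta_t)-\ell(\bar C_t,\theta_t)\ \le\ d_t\ \le\ \sigma_t\big(\alpha-\one\{\theta_t\notin I_t\}\big).
\end{equation}
For the left inequality, padding adds at most $2s_t$ to the length and reduces the distance to $\theta_t$ by $\min\{\dist(\theta_t,\bar C_t),s_t\}$. For the right one, a miss forces $s_t=\sigma_t<1$ and $d_t=(\alpha-1)\sigma_t$, while otherwise $d_t\le\alpha s_t\le\alpha\sigma_t$.

Thus $d_t$ bounds the cost of padding, and $d_t/\sigma_t$ is a lower bound on the gain in coverage surplus. Dividing by a small $\sigma_t$ amplifies the audit noise. Rule \eqref{eq:publish} allows a small $\sigma_t$ only when the account is large, so the noise stays proportional to the account and is absorbed by the reserve $M_{g,t}/2$. The same rule makes $z_t/\lambda$ the sum of the relative changes in the accounts. The total cost is then governed by the logarithm of their growth.

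\section{Theoretical analysis}\label{sec:theory}

Below, $C$ and $c_*$ denote positive universal constants.

\subsection{Coverage and rank sets}

\begin{theorem}[Coverage for every stream]\label{thm:coverage}
For all $T,G,N\ge1$, $B\ge32$ and $c\ge c_0$, MAST uses at most $B$ human comparisons and is valid.
\end{theorem}

The guarantee has no burn-in period and no error term. It holds even if the models are built to exploit the judges and the published intervals. Groups can also limit the use of old surplus. If consecutive blocks of $H$ rounds are among the groups, any $h$ consecutive models include at most $\alpha(h+H)$ misses.

To obtain ranks, suppose that all scores refer to the same opponent. Let $K$ historical models have scores $\theta^{(1)},\ldots,\theta^{(K)}$ and confidence intervals $[a_j,b_j]$. The insertion rank of model $t$ is $1+\#\{j:\theta^{(j)}>\theta_t\}$. With $I_t=[l_t,u_t]$, define
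\[
\mathcal R_t=\big\{1+\#\{j:a_j>u_t\},\ \ldots,\ 1+\#\{j:b_j>l_t\}\big\}.
\]

\begin{corollary}[Rank coverage]\label{cor:rank}
Suppose that the $K$ historical intervals all cover with probability at least $1-\beta'$. With probability at least $1-\beta-\beta'$, at every time and in every group, $\mathcal R_t$ misses the insertion rank for at most a fraction $\alpha$ of the models. On the same event, for every $t$, at most a fraction $2\alpha$ of the pairs among the first $t$ models have disjoint intervals in the wrong order.
\end{corollary}

\subsection{Rates for the interval score and length}

\begin{theorem}[Regret]\label{thm:regret}
Let $32\le B\le T$ and $c=c_0$. For every stream, MAST satisfies
\[
\Reg\le C\log B\,\sqrt{\frac{G\log B\,\log(2GL/\beta)+\log N}{B}}.
\]
\end{theorem}

The bound does not involve $T$. For fixed $G$ and $N$, regret $\delta$ requires $\delta^{-2}$ comparisons in total, up to logarithms. Measuring each model to accuracy $\delta$ would take of order $T\delta^{-2}$. If $B>T\ge32$, the theorem applies with a budget of $T$.

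The logarithmic dependence on $N$ allows rich comparators. A bounded Lipschitz family of recalibrations with $d$ parameters can be discretized with $\log N=O(d\log B)$. If the judges' output takes $D$ values, the proposals can be all maps from this output to intervals with endpoints on a grid of mesh $1/B$, so that $\log N=O(D\log B)$. For i.i.d.\ models, MAST then competes with the equal-tailed posterior interval under the unknown joint law of scores and judge outputs.

The next result concerns length and holds for every ratio of $B$ to $T$. Let $\mathcal H_t$ be the evaluator's information when it publishes $I_t$.

\begin{theorem}[Length]\label{thm:length}
Let $N=1$, with proposal $C_t$. Fix $\eta\in(0,\alpha]$, take $c=\max(c_0,16/\eta)$, and put $\Delta=\varepsilon\sqrt\Gamma+\Gamma/(\eta T)$. For every stream,
\begin{equation}\label{eq:length}
\frac1T\sum_{t=1}^T\E(|I_t|-|C_t|)\le\frac C\eta\Big\{\Delta+\frac1T\sum_{t=1}^T\E\dist(\theta_t,C_t)\Big\}.
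\end{equation}
If $\Prob(\theta_t\notin C_t\mid\mathcal H_t)\le\alpha-\eta$ for every $t$, the left side is at most $C\Delta/\eta$.
\end{theorem}

Suppose that $C_t$ is a point estimate with mean absolute error of order $B^{-1/2}$. This is the order that \citet{zhou2026} obtain, in probability, from $B$ human comparisons when their judge model is correct. For fixed $\alpha$ and $G$, the intervals then have mean length $B^{-1/2}+T^{-1}$ up to logarithms. If the judge model is wrong, they widen and remain valid.

We next return to the setting in which only historical models receive human comparisons. Let $X_t$ be the judge data on model $t$. Suppose that $(X_1,\theta_1),\ldots,(X_T,\theta_T),(X_\star,\theta_\star)$ are exchangeable, that votes are Bernoulli, and that the proposals and groups in round $t$ are computed from $X_t$ and earlier rounds. Run MAST on the $T$ historical models. Draw $t$ uniformly from $\{1,\ldots,T\}$, and let $I_\star$ be the interval that round $t$ would have published with $X_\star$ in place of $X_t$.

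\begin{corollary}[A single new model]\label{cor:single}
In this setting, $\Prob(\theta_\star\in I_\star)\ge1-\alpha-\beta$. Theorems~\ref{thm:regret} and~\ref{thm:length} hold with averages over rounds replaced by the corresponding expectations for the new model.
\end{corollary}

\subsection{Minimax optimality}

The lower bounds allow fully adaptive audits. They use Bernoulli votes and streams that ignore the evaluator's actions.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $\alpha,\beta\le1/4$, $B\ge32$, $G\le T$ and $\log_2N\le T$.
\begin{enumerate}
\item[(a)] For every valid policy, there is a stream in which every proposal equals $\{\theta_t\}$ and
\[
\Reg\ge c_*\alpha\min\{1,\sqrt{G/B}\}.
\]
\item[(b)] For every policy that audits at most $m\ge1$ models, there is a stream with
\[
\Reg\ge c_*\alpha\min\{1,\sqrt{(\log N)/m}\}.
\]
\item[(c)] For every valid policy that gives each model at most $n$ comparisons, there is an i.i.d.\ stream in which every proposal equals $\{\theta_t\}$ with probability at least $1-\alpha/16$, and
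\[
\Reg\ge\frac{c_*\alpha^2}{\sqrt{L\max(n,L)}},\qquad
\frac1T\sum_{t=1}^T\E|I_t|\ge\frac{c_*\alpha}{\sqrt{L\max(n,L)}}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Optimal rate and optimal design]\label{cor:minimax}
Let $\alpha,\beta\le1/4$ and $\max(32,G,\log_2N)\le B\le T$. Then
\[
c_*\alpha\sqrt{\frac{G+\log N}B}\ \le\ \inf_{\text{valid policies}}\ \sup_{\text{streams}}\Reg\ \le\
CL\sqrt{\frac{\kappa LG+\log N}B}.
\]
If $N\ge2$, every valid policy whose audits have one common size has worst-case regret at least $c_*\alpha^2(B\log B)^{-1/4}$.
\end{corollary}

Parts (b) and (c) describe what a rate-optimal design must do when $G$ and $N\ge2$ are fixed. Up to logarithmic factors, it must be prepared to audit $B$ different models, and also to spend $B$ comparisons on one model. MAST does both, with audit sizes that could be drawn in advance.

The proof of (c) also applies to a single exchangeable new model. With $n$ comparisons per historical model, honest intervals cannot in general be shorter than order $(n\log B)^{-1/2}$ for $n\ge L$, even if the judge is exactly right about almost every model. Adding historical models improves this bound only through the logarithm.

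\section{Discussion}\label{sec:discussion}

A leaderboard can publish judge-based intervals at release, keep a stated error rate on any stream of models, and pay a total human cost that does not grow with the number of models. Judge models such as ANCHOR determine how short the intervals are, while the audits secure their coverage. The proofs use only that votes are bounded and conditionally i.i.d.\ with the target as their mean. A round may therefore also be a model--task pair, which yields task-specific intervals.

The correction is of some interest even with exact feedback. If $\theta_t$ is revealed after each round, take $z_t=d_t$ and any $\lambda\ge2$. Then \eqref{eq:valid} holds surely, and Lemma~\ref{lem:account} bounds the total cost of padding by $2\lambda G\log(1+2T/\lambda)+T/\lambda$.

The results have limits. The guarantee for arbitrary streams concerns fractions of models, so it does not replace the model-specific inference of \citet{zhou2026} where their assumptions hold. The evaluator must control the audits and receive them before the next round. Our upper and lower bounds differ by logarithmic factors and in their dependence on $\alpha$. The constants are not optimized, the bounds are uninformative for a few dozen models, and we report no experiments. Sharper constants and delayed audits are the main open issues for practical use.

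\appendix
\section*{Supplementary material}

\section{Auxiliary results}\label{app:aux}

Let $\E_t$ denote expectation given the entire past and all of the stream's choices in round $t$, including $\theta_t$, but not $U_t$ or the votes. The quantities $\rho_t,\bar C_t,\sigma_t,s_t,v_t,d_t$ are fixed under $\E_t$.

Let $T'$ be the first round whose request would exceed the budget, or $T$ if there is none. For the analysis, we carry out the audit and the updates of round $T'$ in either case. The event $\{t\le T'\}$ is determined by $U_1,\ldots,U_{t-1}$. We write $\sum'$ for a sum over $t\le T'$ and freeze the accounts after $T'$. We use the elementary inequalities
\begin{equation}\label{eq:elem}
|x-[x]_c|\le\frac{x^2}{4c},\qquad e^x\le1+x+x^2\ \ (|x|\le1),\qquad x\le\log(1+x)+x^2\ \ (|x|\le\tfrac12).
\end{equation}
We also use Ville's inequality: a nonnegative supermartingale started at $a$ ever reaches $x>0$ with probability at most $a/x$.

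\begin{lemma}\label{lem:audit}
We have $\Prob(T'<T)\le1/B$. If $\varphi$ is 1-Lipschitz and fixed under $\E_t$, then for $t\le T'$,
\[
|\E_t\cA_t[\varphi]-\varphi(\theta_t)|\le\varepsilon,\qquad
\E_t\{\cA_t[\varphi]-\varphi(\theta_t)\}^2\le T\varepsilon^2.
\]
\end{lemma}

\begin{proof}
We have $0\le J\le L-1$ and $B/(8L)\le2^J\le B/(4L)$. Define $n_t$ from $U_t$ for all $t\le T$. These variables are independent, lie in $[0,2^J]$, and satisfy $\sum_t\E n_t\le T(J+1)\nu\le B/4$. Since $e^x\le1+(e-1)x$ on $[0,1]$,
\[
\Prob\Big(\sum_tn_t>B\Big)\le\exp\Big\{-\frac B{2^J}\Big(1-\frac{e-1}4\Big)\Big\}\le e^{-2L}\le\frac1B.
\]

Imagine all $2^J$ votes drawn, independently of $U_t$, and put $\delta_j=\varphi(\bar Y_{t,j})-\varphi(\bar Y_{t,j-1})$. A vote has variance at most $1/4$, so $\E_t\delta_j^2\le2^{-j}/4$. This includes $j=0$, because $|Y_{t,1}-1/2|\le1/2$. Given the votes, $\cA_t[\varphi]$ has mean $\varphi(\bar Y_{t,J})$. For $i\le j$, the weights $\one\{U_t\le p_i\}/p_i$ and $\one\{U_t\le p_j\}/p_j$ have covariance $1/p_i-1\in[0,2^i/\nu]$. By Cauchy--Schwarz,
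\[
\E_t\{\cA_t[\varphi]-\varphi(\bar Y_{t,J})\}^2
\le\frac1{4\nu}\sum_{i,j=0}^J2^{-|i-j|/2}\le\frac{6L}{4\nu}=\frac{6TL^2}B.
\]
Also $\E_t\{\varphi(\bar Y_{t,J})-\varphi(\theta_t)\}^2\le2^{-J}/4\le2L/B$. The last bound controls the bias. The two errors are orthogonal, so the mean squared error is at most $8TL^2/B=T\varepsilon^2$.
\end{proof}

\begin{lemma}\label{lem:gain}
For $t\le T'$, we have $|z_t|\le2c$ and
\[
d_t-2\varepsilon-\frac{9v_t}{4c}\le\E_tz_t\le d_t,\qquad \E_tz_t^2\le6v_t+2c\varepsilon.
\]
Moreover, $\E_t\exp\{\zeta(z_t-d_t)\}\le1$ for $0\le\zeta\le1/c$.
\end{lemma}

\begin{proof}
Since $|d_t|\le s_t$, Lemma~\ref{lem:audit} gives $\E_t\cA_t[\varphi_t]^2\le v_t$. Hence $y=[\cA_t[\varphi_t]]_c$ satisfies
\[
\E_ty^2\le v_t,\qquad |\E_ty-d_t|\le\varepsilon+v_t/(4c),
\]
which gives the bounds on $\E_tz_t$. Because $c\ge3\sqrt{1+T\varepsilon^2}$, the deduction $\varepsilon+2v_t/c$ is at most $c/3+4c/9\le c$. Therefore $|z_t|\le2c$ and $\E_tz_t^2\le2v_t+2c(\varepsilon+2v_t/c)$. Finally, $|\zeta y|\le1$, so $\E_te^{\zeta y}\le\exp(\zeta\E_ty+\zeta^2v_t)$ by \eqref{eq:elem}. Thus
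\[
\E_te^{\zeta(z_t-d_t)}\le\exp\Big\{\zeta v_t\Big(\frac1{4c}-\frac2c+\zeta\Big)\Big\}\le1.\qedhere
\]
\end{proof}

The next lemma is deterministic. It uses only $|z_t|\le\lambda/2$, which holds because $\lambda\ge4c$.

\begin{lemma}\label{lem:account}
For all $g$ and $1\le t\le T'$, we have $0<W_{g,t-1}/2\le W_{g,t}\le M_{g,t}/2$. Moreover,
\[
{\sum}'z_t\le2\lambda\sum_{g=1}^G\log\frac{M_{g,T'}}{M_{g,0}}+\frac1\lambda{\sum}'z_t^2.
\]
\end{lemma}

\begin{proof}
Suppose inductively that all $W_{g,t-1}>0$. The shares $q_{g,t}=\lambda w_{t,g}/(\sigma_tW_{g,t-1})$ are nonnegative and sum to one over $g$. With $x_{g,t}=q_{g,t}z_t/\lambda\in[-1/2,1/2]$, the update reads $A_{g,t}-A_{g,t-1}=W_{g,t-1}x_{g,t}$. Dropping the index $g$, we have
\[
W_{t-1}(1+x_t)=A_t-M_{t-1}/2.
\]
If $M_t=M_{t-1}$, this equals $W_t$. Otherwise $A_t=M_t$ and $W_t=M_t/2\ge W_{t-1}$, and
\[
W_tM_t-W_{t-1}(1+x_t)M_{t-1}=\frac{M_t^2}2-\Big(M_t-\frac{M_{t-1}}2\Big)M_{t-1}=\frac{(M_t-M_{t-1})^2}2\ge0.
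\]
In both cases $W_t\ge W_{t-1}/2$ and $W_tM_t\ge(1+x_t)W_{t-1}M_{t-1}$. Since $W_t\le M_t/2$, with equality at $t=0$, we obtain ${\sum}'\log(1+x_t)\le2\log(M_{T'}/M_0)$. Apply the last inequality of \eqref{eq:elem} and sum over $g$, using $\sum_gx_{g,t}=z_t/\lambda$ and $\sum_gx_{g,t}^2\le z_t^2/\lambda^2$.
\end{proof}

\section{Proofs of the upper bounds}\label{app:upper}

\subsection{Proof of Theorem~\ref{thm:coverage}}

The budget is respected by construction, and no miss occurs after $T'$. Fix a group and drop its index. For $t\le T'$, define the true surplus and the accumulated estimation error by
\[
D_t=\sum_{u\le t}w_u(\alpha-\one\{\theta_u\notin I_u\}),\qquad
Z_t=\sum_{u\le t}w_u\frac{z_u-d_u}{\sigma_u}.
\]
We must show that $D_t\ge0$. By \eqref{eq:update} and \eqref{eq:key},
\begin{equation}\label{eq:surplus}
D_t\ge A_t-\lambda/2-Z_t.
\end{equation}

\emph{Step 1: the error at a fixed scale.} For $H>0$, let $Z_t^H$ be defined like $Z_t$, keeping only rounds with $W_{u-1}\le H$. In such a round, \eqref{eq:publish} gives $w_u/\sigma_u\le W_{u-1}/\lambda\le H/\lambda$. Hence $(\kappa/H)w_u/\sigma_u\le1/c$. By Lemma~\ref{lem:gain}, $\exp(\kappa Z^H_{t\wedge T'}/H)$ is a supermartingale, so
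\[
\Prob\Big(\max_{t\le T'}Z_t^H\ge H/2\Big)\le e^{-\kappa/2}=\frac\beta{2GL}.
\]
Consider the scales $H=2^i\lambda/4$, $i\ge0$, that are smaller than $\lambda+2T$. Since $\lambda\ge4T/B$, they satisfy $2^i<4+2B\le4B$, so there are at most $L+2\le2L$ of them. With probability at least $1-\beta$, we therefore have $Z_t^H<H/2$ for all groups, all these scales and all $t\le T'$. We work on this event.

\emph{Step 2: the reserve covers the error.} We prove by induction that
\[
M_t<\lambda+2T,\qquad Z_t<M_t/2.
\]
Both hold at $t=0$. Suppose they hold at $t-1$. As $M_{t-1}\ge\lambda/2$, one of the scales satisfies $M_{t-1}/2\le H<M_{t-1}$. Then $W_{u-1}\le H$ for all $u\le t$, so $Z_t=Z_t^H<H/2<M_t/2$. If $M_t>M_{t-1}$, then \eqref{eq:surplus} and $D_t\le T$ give $M_t=A_t<\lambda/2+T+M_t/2$. In either case $M_t<\lambda+2T$.

\emph{Step 3: the surplus is nonnegative.} Step 2 and \eqref{eq:surplus} yield $D_t>W_t-\lambda/2$. The process $D_t$ starts at zero and decreases only if $w_t=1$ and $\theta_t\notin I_t$. In that case $\lambda/W_{t-1}\le\sigma_t<1$. Lemma~\ref{lem:account} gives $W_t\ge W_{t-1}/2>\lambda/2$, and hence $D_t>0$. Thus $D_t\ge0$ throughout. \qed

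\subsection{The cost of padding}

\begin{lemma}\label{lem:cost}
For every stream and every $c\ge c_0$,
\[
\frac1T\E{\sum}'d_t\le\frac{2\Gamma c}T+3\varepsilon+\frac{8T\varepsilon^2}c+\frac8{cT}\E{\sum}'s_t^2.
\]
If $\Gamma\le\min(B,T)$ and $c=\max(c_0,a)$ with $a\ge0$, the first three terms on the right sum to at most $21\varepsilon\sqrt\Gamma+(6+2a)\Gamma/T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gain} and \eqref{eq:key}, $\E_t(A_{g,t}-A_{g,t-1})\le\alpha\le1$. Also $A_{g,t}>0$. Hence $A_{g,t}+T-t$ is a nonnegative supermartingale, and $\Prob(M_{g,T'}\ge x)\le(\lambda/2+T)/x$. Integrating this tail gives
\[
\E\log\frac{M_{g,T'}}{M_{g,0}}\le1+\log(1+2T/\lambda)\le1+\log(1+B/2)\le L.
\]
Lemmas~\ref{lem:gain} and~\ref{lem:account}, together with $\lambda=\kappa c\ge4c$, now give
\[
\E{\sum}'d_t\le2\lambda GL+\E{\sum}'\Big(2\varepsilon+\frac{9v_t}{4c}+\frac{6v_t+2c\varepsilon}{4c}\Big)
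\le2\Gamma c+3T\varepsilon+\frac4c\E{\sum}'v_t.
\]
Substituting $v_t$ proves the first claim. For the second, $c\ge T\varepsilon/\sqrt\Gamma$ gives $8T\varepsilon^2/c\le8\varepsilon\sqrt\Gamma$. When $\Gamma\le\min(B,T)$,
\[
\frac{\Gamma c_0}T\le\varepsilon\sqrt\Gamma+\frac\Gamma B+\frac{3\Gamma}T+\frac{3\Gamma\varepsilon}{\sqrt T}
\le5\varepsilon\sqrt\Gamma+\frac{3\Gamma}T.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:regret}}

We show that $\Reg\le C\varepsilon(\sqrt\Gamma+\sqrt{\log N})$. This is trivial if $\Gamma>B$, so assume $\Gamma\le B\le T$. Then $s_t^2\le1\le T\varepsilon^2$ and $\Gamma/T\le\varepsilon\sqrt\Gamma$. Lemma~\ref{lem:cost} and \eqref{eq:key} give
\begin{equation}\label{eq:padcost}
\frac1T\E{\sum}'\{\ell(I_t,\theta_t)-\ell(\bar C_t,\theta_t)\}\le35\varepsilon\sqrt\Gamma.
\end{equation}

Let $N\ge2$ and $\bar v=2(1+T\varepsilon^2)\le4T\varepsilon^2$. The functions $\ell(C_{t,i},\cdot)$ are 1-Lipschitz with values in $[0,1]$. As in Lemma~\ref{lem:gain},
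\[
\E_ty_{t,i}^2\le\bar v,\qquad|\E_ty_{t,i}-\ell(C_{t,i},\theta_t)|\le\varepsilon+\bar v/(4c').
\]
Put $\Phi_t=\sum_j\exp(-\sum_{u\le t}y_{u,j}/c')$. By \eqref{eq:elem},
\[
\log(\Phi_t/\Phi_{t-1})\le\sum_j\rho_{t,j}\big(-y_{t,j}/c'+y_{t,j}^2/c'^2\big).
\]
Summing over $t$ and bounding $\Phi_{T'}$ below by its $i$th term yields
\[
{\sum}'\Big(\sum_j\rho_{t,j}y_{t,j}-y_{t,i}\Big)\le c'\log N+\frac1{c'}{\sum}'\sum_j\rho_{t,j}y_{t,j}^2.
\]
The loss $\ell([l,u],\theta)=\alpha(u-l)/2+(l-\theta)_++(\theta-u)_+$ is convex in $(l,u)$. Hence
\[
\frac1T\E{\sum}'\{\ell(\bar C_t,\theta_t)-\ell(C_{t,i},\theta_t)\}
\le\frac{c'\log N}T+\frac{3\bar v}{2c'}+2\varepsilon\le5\varepsilon\sqrt{\log N}+2\varepsilon.
\]
Add this to \eqref{eq:padcost}. Rounds after $T'$ contribute at most $\Prob(T'<T)\le1/B$. \qed

\subsection{Proof of Theorem~\ref{thm:length}}

If $\Gamma>\min(B,T)$, then $\Delta\ge1$ and both claims are trivial. Otherwise, put $S=T^{-1}\E\sum's_t$. The left side of \eqref{eq:length} is at most $2S+1/B$. Since $s_t^2\le s_t$ and $c\ge16/\eta$, Lemma~\ref{lem:cost} gives
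\[
\frac1T\E{\sum}'d_t\le C\Delta+\frac\eta2S.
\]
The inequality $d_t\ge\eta s_t-\dist(\theta_t,C_t)$ now proves \eqref{eq:length}. For the second claim, use $d_t\ge s_t(\alpha-\one\{\theta_t\notin C_t\})$. Both $s_t$ and $\{t\le T'\}$ are $\mathcal H_t$-measurable, so $T^{-1}\E\sum'd_t\ge\eta S$. Thus $S\le2C\Delta/\eta$. \qed

\subsection{Proofs of Corollaries~\ref{cor:rank} and~\ref{cor:single}}

If $\theta_t\in I_t$ and the historical intervals cover, then $a_j>u_t$ implies $\theta^{(j)}>\theta_t$, which in turn implies $b_j>l_t$. Hence $\mathcal R_t$ contains the insertion rank. A pair with disjoint intervals in the wrong order includes a miss. By \eqref{eq:valid} for $g=1$, there are at most $\alpha t(t-1)$ such pairs among the first $t$ models. This proves Corollary~\ref{cor:rank}.

The rule used in round $t$ depends only on $(X_u,\theta_u)_{u<t}$ and independent randomness. By exchangeability, applying it to $(X_\star,\theta_\star)$ gives the same joint law of proposals, interval and score as applying it to $(X_t,\theta_t)$. Averaging over $t$ turns expectations for the new model into averages over rounds. The expected fraction of misses is at most $\alpha+\beta$ by Theorem~\ref{thm:coverage}. This proves Corollary~\ref{cor:single}. \qed

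\section{Proofs of the lower bounds}\label{app:lower}

Below, $\TV$ is the total variation distance between laws of the evaluator's observations and actions. For $D\le T$, ``$D$ blocks'' means disjoint sets of $\lfloor T/D\rfloor$ rounds each. Together they contain at least half of all rounds. Under a valid policy, the expected fraction of covered models in a fixed nonempty group is at least $(1-\alpha)(1-\beta)\ge9/16$. We use Pinsker's inequality and the bound $(p-p')^2/\{p'(1-p')\}$ on the Kullback--Leibler divergence from Bernoulli$(p)$ to Bernoulli$(p')$.

\subsection{Proof of Theorem~\ref{thm:lower}(a)}

Take $D=\min\{\max(G-1,1),B\}$ blocks, each of which is a group. If $D=1$, the block is group 1. All proposals equal $\{1/2\}$. Put $\delta=\sqrt{D/(48B)}\le1/4$. Under $P_0$, all scores equal $1/2$. Under $P_i$, the scores in block $i$ equal $1/2+\delta$ instead.

Let $B_i$ be the expected number of comparisons spent on block $i$ under $P_0$. By the chain rule, the divergence from $P_0$ to $P_i$ is at most $6\delta^2B_i$. Hence
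\[
\frac1D\sum_i\TV(P_0,P_i)\le\sqrt{3\delta^2B/D}=\frac14.
\]
Let $F_i$ be the fraction of intervals in block $i$ that contain $1/2+\delta$. Validity gives $\E_{P_i}F_i\ge9/16$, so $D^{-1}\sum_i\E_{P_0}F_i\ge5/16$. Each such interval has $\ell(I_t,1/2)\ge\alpha\delta/2$, while the proposals have loss zero under $P_0$. Thus $\Reg\ge5\alpha\delta/64$ under $P_0$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}(b)}

We may assume $N\ge2$. Take $D=\lfloor\log_2N\rfloor$ blocks and put $\gamma=\min\{\alpha/4,\sqrt{\alpha D/(64m)}\}$. For $\xi\in\{-1,1\}^D$, the scores in block $i$ are i.i.d.\ Bernoulli with mean $\alpha/2-\xi_i\gamma$. The proposals are the $2^D$ rules that use either $\{0\}$ or $[0,1]$ throughout each block, repeated if necessary. Outside the blocks, $\theta_t=0$ and all proposals equal $\{0\}$.

If $\theta$ is Bernoulli$(p)$ with $p\le3\alpha/4$, then $\E\ell([l,u],\theta)\ge p+(\alpha/2-p)u$. The two proposals have expected losses $p$ and $\alpha/2$. Since $I_t=[l_t,u_t]$ is independent of $\theta_t$, the regret of a round in block $i$, against the rule that matches $\xi$, is at least $\gamma\E u_t$ if $\xi_i=1$ and $\gamma\E(1-u_t)$ if $\xi_i=-1$.

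Let $\xi^i$ be $\xi$ with coordinate $i$ reversed. An audit reveals exactly $\theta_t$. The divergence from $P_\xi$ to $P_{\xi^i}$ is therefore at most $32\gamma^2/\alpha$ times the expected number of audited models in block $i$. For every $\xi$,
\[
\frac1D\sum_i\TV(P_\xi,P_{\xi^i})\le\sqrt{\frac{16\gamma^2m}{\alpha D}}\le\frac12.
\]
For a round in block $i$, the regrets under $\xi$ and $\xi^i$ sum to at least $\gamma\{1-\TV(P_\xi,P_{\xi^i})\}$. Averaging over rounds and over $\xi$ shows that $\Reg\ge\gamma/8$ for some $\xi$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}(c)}

We use moment matching, as in \citet{cai2011} and \citet{vinayak2019}; hiding a shift behind a small contamination is the idea of \citet{kotekal2025}. Replacing $n$ by $\max(n,L)$, assume $n\ge L$. Put
\[
\omega=\frac1{16}\sqrt{\frac Ln},\qquad h=\frac{\alpha\omega}{16L}=\frac\alpha{256\sqrt{nL}}.
\]

\emph{Step 1: two laws for $\theta_t-1/2$.} Let $f$ be a polynomial of degree at most $L$ with $|f|\le1$ on $[-\omega,\omega]$. Bernstein's inequality states that $|f'(x)|\le L/\sqrt{\omega^2-x^2}$ for $|x|<\omega$. Hence $|f(h)-f(0)|\le2Lh/\omega=\alpha/8$. By the Hahn--Banach and Riesz theorems, there is a signed measure $\mu=\mu_+-\mu_-$ on $[-\omega,\omega]$, of total variation norm at most $\alpha/8$, such that
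\[
f(h)-f(0)=\int f\,d\mu
\]
for all polynomials of degree at most $L$. Taking $f=1$ shows that $\mu_+$ and $\mu_-$ have a common mass $b\le\alpha/16$. The probability measures
\[
\pi_0=\frac{\delta_0+\mu_+}{1+b},\qquad\pi_1=\frac{\delta_h+\mu_-}{1+b}
\]
have the same first $L$ moments. Under $P_j$, let the variables $\theta_t-1/2$ be i.i.d.\ with law $\pi_j$. All proposals equal $\{1/2\}$.

\emph{Step 2: the audits cannot separate them.} Code $n$ votes on a model with score $1/2+x$ as signs $e_1,\ldots,e_n$. Their density relative to fair signs is $\prod_i(1+2xe_i)$. Expand the product in the orthonormal monomials of the signs. The squared $L^2$ distance between the two mixture densities is
\[
\sum_{j>L}\binom nj\Big\{\int(2x)^j\,d(\pi_0-\pi_1)\Big\}^2
\le4\sum_{j>L}\Big(\frac{4en\omega^2}L\Big)^j\le16^{-L}.
\]
So the two laws of the $n$ votes are within total variation distance $4^{-L}$. At most $B$ models are audited, and the decision to start an audit is independent of the model's score. The evaluator's observations can thus be generated from $B$ i.i.d.\ vectors of $n$ votes and independent randomness. Hence $\TV(P_0,P_1)\le B4^{-L}\le1/32$.

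\emph{Step 3: length and regret.} Let $I$ be the interval of a uniformly chosen round. It is independent of that round's score, and $b\le1/64$. Validity gives
\[
P_0(1/2\in I)\ge35/64,\qquad P_1(1/2+h\in I)\ge35/64.
\]
By Step 2, $P_0(1/2+h\in I)\ge33/64$. So under $P_0$, the interval contains both points with probability at least $1/16$, and $\E|I|\ge h/16$.

Let $R=\max_{y\in I}|y-1/2|$, so that $\E R\ge h/2$ under $P_0$. The loss of $I$ minus the loss of $\{1/2\}$ is at least $\alpha R/2$ when $\theta=1/2$, and at least $-R$ always. Therefore, under $P_0$,
\[
\Reg\ge\{(1-b)\alpha/2-b\}\,\E R\ge\alpha h/8.\qed
\]

\subsection{Proof of Corollary~\ref{cor:minimax}}

The upper bound follows from Theorems~\ref{thm:coverage} and~\ref{thm:regret}. The lower bound follows from Theorem~\ref{thm:lower}(a) and (b) with $m=B$. If all audits have size $n\le B$, at most $B/n$ models are audited. Parts (b) and (c) then bound the worst-case regret below by a constant times
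\[
\alpha^2\max\Big\{\sqrt{n/B},\ \frac1{\sqrt{L\max(n,L)}}\Big\}.
\]
For $n\ge L$, the geometric mean of the two terms is $(BL)^{-1/4}$. For $n<L$, the second term is $1/L$, which is at least a constant times $(BL)^{-1/4}$. \qed

\end{document}
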